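\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Fn}{\mathsf{F}^{(n)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Cluster Statistics in Oscillating Expansive Structures:\\ the Optimal Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panagiotou and Ramzews proved a saddle-point formula for sets and multisets whose normalized cluster weights $c_k\rho^k$ oscillate between $k^{\alpha_1-1}$ and $k^{\alpha_2-1}$, where $\alpha_1>2\alpha_2/3$. We show that no relation between the exponents is needed. The upper bound can even be raised to $\exp(o(k^{\alpha_1/(\alpha_1+2)}))$, and this is best possible. Moreover, the lower bound is only needed on average, and then the formula holds if and only if the weights are aperiodic. In the same range we determine the laws of the smallest and the largest cluster, as well as the limit law, all moments and a uniform local limit theorem for the number of clusters. This settles two problems that they left open.
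\end{abstract}

\tableofcontents

\section{Introduction \& Main Results}

\paragraph{Sets and Multisets}
Let $(c_k)_{k\in\N}$ be non-negative reals, where $c_k$ is the total weight of the clusters of size $k$. The generating series of clusters, of sets of clusters and of multisets of clusters are
\[
C(z)=\sum_{k\ge1}c_kz^k,\qquad S(z)=e^{C(z)},\qquad G(z)=\prod_{k\ge1}(1-z^k)^{-c_k}.
\]
Consider the vectors $(N_1,\dots,N_n)\in\N_0^n$ with $\sum_k kN_k=n$. The random set $\mathsf S^{(n)}$ and the random multiset $\mathsf G^{(n)}$ are equal to such a vector with probability proportional to
\[
\prod_k\frac{c_k^{N_k}}{N_k!}\qquad\text{and}\qquad\prod_k\binom{c_k+N_k-1}{N_k},
\]
respectively. We treat both models at once and write $(F,\Fn)$ for $(S,\mathsf S^{(n)})$ or $(G,\mathsf G^{(n)})$. \emph{Throughout, the index $j$ takes only the value $1$ if $F=S$, and ranges over $\N$ if $F=G$.} Thus $\ln F(z)=\sum_jC(z^j)/j$ in both cases. We are interested in the coefficients $[z^n]F(z)$, in the number of clusters $\kappa(\Fn)=\sum_k\Fn_k$, and in the sizes $\mathcal M(\Fn)$ and $\mathcal L(\Fn)$ of the smallest and the largest cluster.

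\paragraph{State of the art}
Let $0<\rho\le1$. The weights are \emph{expansive} if $c_k=h(k)k^{\alpha-1}\rho^{-k}$, where $\alpha>0$ and $h$ is eventually positive and slowly varying. They belong to the \emph{oscillating expansive} class $\mathcal F(\alpha_1,\alpha_2,\rho)$, where $0<\alpha_1\le\alpha_2$, if $c_k\rho^k$ is both $\Omega(k^{\alpha_1-1})$ and $O(k^{\alpha_2-1})$.

Under the restriction $\alpha_1>2\alpha_2/3$, the asymptotics of $[z^n]F(z)$ were found by Freiman and Granovsky~\cite{FG} for sets and by Granovsky and Stark~\cite{GS} for multisets. The work closest to ours is by Panagiotou and Ramzews~\cite{PR}. Under the same restriction they show that $S$, $G$ and a family of related series are $H$-admissible in the sense of Hayman~\cite{Hay}, which yields their coefficients~\cite[Thm.~1.1]{PR}. Further admissibility criteria for exponentials are given in~\cite{CFFM}. Results for weights with gaps typically combine arithmetic conditions with some regularity, either of the counting function~\cite{RS,Ric} or of an associated Dirichlet series, as in the scheme of Meinardus~\cite{GSE,Gra,DT,OY}.

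The limit law of $\kappa$ is known for integer partitions~\cite{EL}, for certain partitions with restricted parts~\cite{GH}, for multisets in the Meinardus scheme~\cite{Mut}, and for sets with constant $h$~\cite{EG}. For expansive weights, \cite{PR} contains a Gumbel law for $\mathcal L$ and a local limit theorem for $\kappa$. For multisets the latter is only pointwise and requires $\rho<1$. Two problems are left open there: to prove that the variance of $\kappa$ is the one suggested by the local limit theorem, and to find the scaling of $\kappa(\mathsf G^{(n)})$ for all expansive weights.

\paragraph{Our contribution}
We determine how much oscillation the saddle-point formula tolerates. For a general lower bound on the weights we find the exact order of the logarithm of the permissible upper bound. Both bounds concern only partial sums, so the weights may have large gaps, and the only arithmetic hypothesis is a necessary one. We then derive the cluster statistics in this setting and solve the two problems above.

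In this generality $F$ need not be $H$-admissible. We use Khinchin's probabilistic method, but instead of bounding the characteristic function pointwise we bound the size of the set where it is large. That such level sets behave well under addition is a familiar idea of Hal\'asz~\cite{Hal}. Our hypotheses, and the scale-by-scale use of them, are in the spirit of Cassels' theorem on sums of distinct summands~\cite{Cas}.

\paragraph{Plan of the paper}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} sets up the probabilistic model and contains the key estimate, Lemma~\ref{lem:packing}. In Section~\ref{sec:criterion} we deduce a criterion that replaces $H$-admissibility, and in Section~\ref{sec:proofmain} we prove the main results.

\subsection{Main Results}\label{sec:main}

Fix $0<\rho\le1$ and put $A(x)=\sum_{k\le x}c_k\rho^k$. We call the case $F=G$, $\rho=1$ the \emph{partition case}.

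A \emph{gauge} is a continuous non-decreasing function $w:(0,\infty)\to[1,\infty)$ with $w(2x)=O(w(x))$ and $(\ln\ln x)^2=o(w(x))$ as $x\to\infty$. Its \emph{conjugate} $w^*$ is defined by
\[
w^*\big(x\sqrt{w(x)}\big)=\sqrt{w(x)}.
\]
For example, $w(x)=\max\{1,x^\alpha\}$ has $w^*(x)=x^{\alpha/(\alpha+2)}$ for $x\ge1$, and $w(x)=\ln^2(e+x)$ has $w^*(x)\sim\ln x$. We call the model \emph{$w$-expansive} if it satisfies the upper bound
\begin{equation}\label{eq:upper}
\ln A(x)=o(w^*(x))
\end{equation}
and the following lower bound. Outside the partition case we require
\begin{equation}\label{eq:block}
A(Dx)-A(x)=\Omega(w(x))\qquad\text{for some constant }D\ge2,
\end{equation}
and in the partition case we require only
\begin{equation}\label{eq:cumul}
A(x)=\Omega(w(x)).
\end{equation}
Then $C$ and $F$ have radius of convergence $\rho$. Next, consider the condition
\begin{equation}\label{eq:aper}
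\sum_{j,k}\frac{c_k\rho^{jk}}{j}\big(1-\cos(j(k\theta+\psi))\big)=\infty .
\end{equation}
The model is \emph{aperiodic} if~\eqref{eq:aper} holds for $\psi=0$ and all $\theta\notin2\pi\Z$. It is \emph{strongly aperiodic} if~\eqref{eq:aper} holds for all $(\theta,\psi)\notin(2\pi\Z)^2$. Outside the partition case only the terms with $j=1$ matter. In the partition case, since $\sum_j(1-\cos jt)/j=\infty$ for $t\notin2\pi\Z$, aperiodicity means that the integers $k$ with $c_k>0$ have greatest common divisor $1$, and strong aperiodicity means that their differences do.

As in~\cite{PR}, the saddle point $r_n\in(0,\rho)$ is the solution of $\sum_jr_n^jC'(r_n^j)=n$ in the partition case, and of $r_nC'(r_n)=n$ otherwise. Finally, let $b(r)=\sum_{j,k}jk^2c_kr^{jk}$.

\paragraph{Coefficient Extraction and Counting}

\begin{theorem}\label{thm:coeff}
Let the model be $w$-expansive for some gauge $w$. Then
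\begin{equation}\label{eq:formula}
[z^n]F(z)\sim\frac{F(r_n)}{\sqrt{2\pi b(r_n)}}\,r_n^{-n},\qquad n\to\infty,
\end{equation}
if and only if the model is aperiodic. In that case, for all $\ell,p_1,\dots,p_\ell\in\N_0$,
\begin{equation}\label{eq:factors}
[z^n]F(z)\prod_{i=1}^\ell\sum_jj^{p_i}C(z^j)\sim\frac{F(r_n)}{\sqrt{2\pi b(r_n)}}\,r_n^{-n}\prod_{i=1}^\ell\sum_jj^{p_i}C(r_n^j).
\end{equation}
\end{theorem}

By Lemma~\ref{lem:basic}(c),(d) below, $b(r_n)\sim\sum_jjr_n^{2j}C''(r_n^j)$, and outside the partition case the terms with $j\ge2$ in all these sums are bounded. So~\eqref{eq:factors} is the conclusion of~\cite[Thm.~1.1]{PR}. We single out two special cases.

\begin{corollary}\label{cor:cases}
\begin{enumerate}
\item[(a)] Let $\alpha>0$, $c_k\rho^k=\Omega(k^{\alpha-1})$ and $c_k\rho^k\le\exp(o(k^{\alpha/(\alpha+2)}))$. Then both models are $w$-expansive for some gauge, satisfy~\eqref{eq:block} and are strongly aperiodic. In particular, \eqref{eq:formula} and~\eqref{eq:factors} hold in $\mathcal F(\alpha_1,\alpha_2,\rho)$ for all $0<\alpha_1\le\alpha_2$.
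\item[(b)] Let $\mathcal A\subseteq\N$ satisfy $\gcd\mathcal A=1$ and $|\mathcal A\cap[1,x]|/\ln^2x\to\infty$. Then the model of partitions into parts from $\mathcal A$ is $w$-expansive for some gauge, and~\eqref{eq:formula} holds.
\end{enumerate}
\end{corollary}

No rate of divergence is required in~\eqref{eq:aper}. For example, let $c_k=1$ for even $k$ and $c_k=1/(k\ln(k+1))$ for odd $k$. Then~\eqref{eq:formula} holds for $S$, although $S(-r)/S(r)$ decays more slowly than any power of $1-r$, so that $S$ is not $H$-admissible. Likewise, part~(b) applies to $\mathcal A=\{1\}\cup2\N$. Thus the logarithmic growth of $\sum_{k\le n,\,q\nmid k}c_k$, which~\cite[Thm.~2]{Gra} states as a necessary condition, is not needed.

The growth conditions cannot be relaxed, for any gauge.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] Let $w$ be a gauge, $0<\rho\le1$, $F\in\{S,G\}$ and $\eps>0$. There is a strongly aperiodic model for which~\eqref{eq:formula} fails, although it satisfies the lower bound~\eqref{eq:block} (in the partition case, \eqref{eq:cumul}) and $\ln A(x)\le\eps w^*(x)$ for large $x$. If $w(x)=\max\{1,x^\alpha\}$, we may take $c_k\rho^k=\Omega(k^{\alpha-1})$.
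\item[(b)] For every $M>0$ there is a set $\mathcal A\supseteq\{1,2\}$ with $|\mathcal A\cap[1,x]|\ge M\ln^2x$ for large $x$ such that~\eqref{eq:formula} fails for partitions into parts from $\mathcal A$.
\end{enumerate}
\end{theorem}

\paragraph{The Distribution of the Largest and Smallest Clusters}
Both laws are instances of one formula. For $\mathcal K\subseteq\N$ let $\Lambda_n(\mathcal K)=\sum_{k\in\mathcal K}\sum_jc_kr_n^{jk}/j$.

\begin{theorem}\label{thm:extreme}
Let the model be $w$-expansive and aperiodic. Then, uniformly in $\mathcal K\subseteq\N$,
\[
\Pr\big[\Fn\text{ has no cluster with size in }\mathcal K\big]=e^{-\Lambda_n(\mathcal K)}+o(1).
\]
In particular, uniformly in $s$,
\[
\Pr[\mathcal L(\Fn)\le s]=e^{-\Lambda_n(\{k>s\})}+o(1)\quad\text{and}\quad\Pr[\mathcal M(\Fn)>s]=e^{-\Lambda_n(\{k\le s\})}+o(1).
\]
\end{theorem}

For fixed $s$ the last formula gives~\cite[Cor.~1.4]{PR}. For expansive weights, inserting the asymptotics of $\sum_{k>s}c_kr_n^k$ gives the Gumbel law~\cite[Thm.~1.2]{PR}.

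\paragraph{The Cluster Distribution}
With $d_k=\sum_jjc_kr_n^{jk}$, put
\[
\mu_n=\sum_jC(r_n^j)\qquad\text{and}\qquad v_n=\sum_kd_k-\frac{(\sum_kkd_k)^2}{\sum_kk^2d_k}.
\]
The \emph{Gamma case} is the partition case with $\sum_kc_k/k^2<\infty$. There we let
\[
X=\Big(\sum_kc_k/k^2\Big)^{-1/2}\sum_k\frac{\Gamma_k-c_k}{k},
\]
where the $\Gamma_k$ are independent Gamma variables with shape $c_k$ and scale $1$, and $\Gamma_k=0$ if $c_k=0$. All other models form the \emph{Gaussian case}, and there $X$ is standard normal.

\begin{theorem}\label{thm:clusters}
Let the model be $w$-expansive and aperiodic. In the Gaussian case assume~\eqref{eq:block}. Then $(\kappa(\Fn)-\mu_n)/\sqrt{v_n}$ converges to $X$ in distribution and with all moments. In particular, $\Var\kappa(\Fn)\sim v_n$. If the model is strongly aperiodic, then $X$ has a continuous density $g$, and
\[
\sup_{N\in\Z}\Big|\sqrt{v_n}\,\Pr[\kappa(\Fn)=N]-g\Big(\frac{N-\mu_n}{\sqrt{v_n}}\Big)\Big|\to0.
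\]
\end{theorem}

Here~\eqref{eq:block} is an additional assumption only in the partition case with $\sum_kc_k/k^2=\infty$. All hypotheses hold in the setting of Corollary~\ref{cor:cases}(a). For expansive weights we obtain the answers to the two problems from~\cite{PR}.

\begin{corollary}\label{cor:expansive}
Let $(c_k)$ be expansive. Then all conclusions of Theorem~\ref{thm:clusters} hold. Outside the partition case
\[
\mu_n=C(r_n)+O(1)\qquad\text{and}\qquad\Var\kappa(\Fn)\sim v_n\sim\frac{C(r_n)}{\alpha+1}.
\]
In the partition case, the Gaussian case occurs precisely when $\sum_kh(k)k^{\alpha-3}=\infty$.
\end{corollary}

We do not treat atypical numbers of clusters, so~\cite[Thm.~1.7]{PR} is not extended here.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Poisson Representation}

We use the standard conditioning device, see~\cite{Fri,ABT}. For $0<r<\rho$ let $P_{j,k}$ be independent Poisson variables with means $\nu=\nu(j,k)=c_kr^{jk}/j$, and put
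\[
N_k=\sum_jjP_{j,k},\qquad Z=\sum_kkN_k,\qquad K=\sum_kN_k.
\]
For sets $N_k$ is Poisson, and for multisets it has generating function $((1-r^k)/(1-r^ky))^{c_k}$. Hence $(N_1,\dots,N_n)$ conditioned on $Z=n$ is distributed as $\Fn$, and
\begin{equation}\label{eq:rep}
\Pr[Z=n]=\frac{r^n\,[z^n]F(z)}{F(r)}.
\end{equation}
We write $a=\E Z$, $\sigma^2=\Var Z=b(r)$, $\mu=\E K$ and $d_k=\Var N_k$. Sums involving $\nu$ run over the pairs $(j,k)$. With $\xi=j(k\theta+\psi)$ we have $\E e^{\iu\theta Z+\iu\psi K}=\exp\sum(e^{\iu\xi}-1)\nu$. The modulus of this is $e^{-V(\theta,\psi)}$, where
\[
V(\theta,\psi)=\sum(1-\cos\xi)\nu .
\]
We abbreviate $V(\theta)=V(\theta,0)$. As $r\uparrow\rho$, the function $V$ increases to the left-hand side of~\eqref{eq:aper}. By Dini's theorem, $V\to\infty$ uniformly on every compact set on which~\eqref{eq:aper} holds.

\subsection{Cosine Sums}

We will repeatedly use that $t^2/5\le1-\cos t$ for $|t|\le\pi$, that $1-\cos t\le t^2/2$, and that $1-\cos(t\pm t')\le2(1-\cos t)+2(1-\cos t')$. The last inequality gives
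\begin{equation}\label{eq:triangle}
V(\omega\pm\omega')\le2V(\omega)+2V(\omega'),\qquad\omega,\omega'\in\R^2.
\end{equation}
If $\omega_0$ minimizes $V$ on a compact set $T\subset\R^2$, then $V(\omega-\omega_0)\le4V(\omega)$ for $\omega\in T$. Therefore
\begin{equation}\label{eq:translate}
\int_Te^{-sV}\le\max_Te^{-sV/2}\cdot\int_{T-T}e^{-sV/8},\qquad s>0.
\end{equation}
For a finite measure $\lambda$ on $\N$ let
\[
V_\lambda(\theta)=\sum_m(1-\cos m\theta)\lambda(m)\qquad\text{and}\qquad B_\lambda(y)=\sum_{m\le y}m^2\lambda(m).
\]
Then $V_\lambda$ also satisfies~\eqref{eq:triangle}, and
\begin{equation}\label{eq:VB}
V_\lambda(\theta)\ge\theta^2B_\lambda(1/|\theta|)/5.
\end{equation}
This bound is useful only for small $\theta$. The next lemma shows that it nevertheless controls the whole circle.

\begin{lemma}\label{lem:packing}
Let $s,\gamma>0$ and let $0\le i_0\le I$ be integers. Suppose that $m_i:=4^{-i}B_\lambda(2^i)\ge\gamma$ for $i_0\le i\le I$. Let $\mathcal T$ be the family of intervals $[l2^{-I},(l+1)2^{-I}]$, $l\in\Z$, that meet $[-\pi,\pi]$. Then, with $M$ depending only on $s$ and $\gamma$,
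\[
\sum_{T\in\mathcal T}\max_Te^{-sV_\lambda}\le27\cdot2^{i_0}\exp\Big\{M\sum_{i=i_0}^Ie^{-sm_i/320}\Big\}.
\]
\end{lemma}

\begin{proof}
We first give each scale its own share of $\lambda$. For $i_0\le l\le I$ put $h_l=\frac12\min_{l\le i\le I}2^{i-l}m_i$. Then
\[
\sum_{l=i_0}^i4^lh_l\le\frac12\sum_{l=i_0}^i2^{i+l}m_i\le B_\lambda(2^i).
\]
Hence we can successively choose measures $\lambda_{i_0},\dots,\lambda_I$ with sum at most $\lambda$ such that $\lambda_l$ is supported on $[1,2^l]$ and $\sum_mm^2\lambda_l(m)=4^lh_l$. Indeed, take for $\lambda_l$ a suitable fraction of what remains of $\lambda$ on $[1,2^l]$. Write $V_l=V_{\lambda_l}$. By~\eqref{eq:VB},
\begin{equation}\label{eq:annulus}
V_l(\theta)\ge h_l/20\qquad\text{for }2^{-l-1}\le|\theta|\le2^{-l}.
\end{equation}
For $T\in\mathcal T$ let $\theta_T$ minimize $V_\lambda$ on $T$. Define
\[
\Sigma_l=\sup_E\sum_{T:\,\theta_T\in E}\exp\Big\{-s\sum_{l\le i<I}V_i(\theta_T)\Big\},
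\]
where $E$ ranges over the closed intervals of length $2^{-l}$. Then $\Sigma_I\le3$, and the sum in the lemma is at most $9\cdot2^{i_0}\Sigma_{i_0}$.

Let $l<I$ and let $E$ have length $2^{-l}$. If $V_l<h_l/80$ at two points of $E$, then $V_l<h_l/20$ at their difference, by~\eqref{eq:triangle}. By~\eqref{eq:annulus} their distance is less than $2^{-l-1}$. So all such points lie in a single interval of length $2^{-l-1}$, and they contribute at most $\Sigma_{l+1}$. The other points of each half of $E$ contribute at most $e^{-sh_l/80}\Sigma_{l+1}$. Thus
\[
\Sigma_l\le(1+2e^{-sh_l/80})\Sigma_{l+1},\qquad\text{and so}\qquad\Sigma_{i_0}\le3\exp\Big\{2\sum_le^{-sh_l/80}\Big\}.
\]
It remains to note that
\[
\sum_le^{-sh_l/80}\le\sum_i\sum_{d\ge0}e^{-s2^dm_i/160}\le\sum_ie^{-sm_i/320}\sum_{d\ge0}e^{-s2^d\gamma/320}.\qedhere
\]
\end{proof}

\subsection{Estimates for Power Series}

Let $w$ be a gauge. Then $w(ty)=O(t^{O(1)}w(y))$ for $t\ge1$. If $y=x\sqrt{w(x)}$, then $w^*(y)/y=1/x$, and for large $x$ we have $\ln w(y)=O(\ln w(x))$ and $\ln y=O(\ln x)$. Hence $w^*$ is non-decreasing, $w^*(y)/y$ decreases to $0$, and
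\begin{equation}\label{eq:gauge}
\ln w(y)+\ln\ln y=o(w^*(y)).
\end{equation}
For a $w$-expansive model we always write
\[
r=\rho e^{-1/x},\qquad\tau=x\sqrt{w(x)},\qquad J=\begin{cases}x&\text{in the partition case},\\1&\text{otherwise},\end{cases}
\]
and $B(y)=B_r(y)=\sum_{jk\le y}(jk)^2\nu$. The next lemma says that $\tau$ is a lower bound for the order of $\sigma$, and that only pairs with $jk=o(\tau)$ and $j=O(J)$ matter.

\begin{lemma}\label{lem:basic}
Let the model be $w$-expansive and fix $0<\eps\le1$. There is a constant $y_0$ such that, as $x\to\infty$,
\begin{enumerate}
\item[(a)] $B(y)=\Omega(y^2w(y))$ uniformly for $y_0\le y\le x$, and in particular $\sigma=\Omega(\tau)$;
\item[(b)] $\sum_{jk>\eps\tau}(jk)^p\nu=o(x^p)$ for every $p\ge0$;
\item[(c)] $\sum_{j>\max\{1,\eps J\}}(jk)^p\nu=O(J^p)$ for every $p\ge1$;
\item[(d)] $\Cov(K,Z)=o(\sigma^2)$, and $\sum(jk)^p\nu=o(\sigma^p)$ for every $p\ge3$.
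\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde A(y)=\sum_{jk\le y}c_k\rho^{jk}/j$.

(a) We claim that $\tilde A(Dy)-\tilde A(y)=\Omega(w(y))$. Outside the partition case this follows from~\eqref{eq:block}. In the partition case take $D=2$. Since $\sum_{t<j\le2t}1/j\ge1/4$ for $t\ge1$, we get $\tilde A(2y)-\tilde A(y)\ge A(y)/4$, and~\eqref{eq:cumul} applies. Now use that $B(y)\ge e^{-1}(y/D)^2(\tilde A(y)-\tilde A(y/D))$ for $y\le x$.

(b) We have $\tilde A(y)\le(1+\ln y)A(y)$, so $\ln\tilde A(y)=o(w^*(y))$ by~\eqref{eq:upper} and~\eqref{eq:gauge}. For $y\ge\eps\tau$,
\[
\frac{w^*(y)}y\le\frac{w^*(\eps\tau)}{\eps\tau}\le\frac{w^*(\tau)}{\eps\tau}=\frac1{\eps x}.
\]
Hence $\tilde A(y)\le e^{y/(4x)}$ for all $y\ge\eps\tau$, once $x$ is large. Grouping the terms with $ix<jk\le(i+1)x$, we bound the sum by $x^p\sum_{i\ge\lfloor\eps\tau/x\rfloor}(i+1)^pe^{(i+1)/4-i}$. This is $o(x^p)$ because $\tau/x\to\infty$.

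(c) For sets the sum is empty. For multisets with $\rho<1$ it is at most $\sum_{j\ge2,k}(jk)^pc_k\rho^k\rho^{jk/2}$, which is finite as $c_k\rho^k\le e^{o(k)}$. In the partition case it is at most $\sum_jj^{p-1}e^{-j/x}\sum_kk^pc_ke^{-\eps(k-1)}=O(x^p)$.

(d) For fixed $k$ we have $d_k=O(x^2)=o(\sigma^2)$. Hence $\Cov(K,Z)=\sum_kkd_k\le o(\sigma^2)+\sigma^2/k_0$ for every fixed $k_0$. By~(b), the second sum is at most $(\eps\tau)^{p-2}\sigma^2+o(x^p)$, and $\eps$ is arbitrary.
\end{proof}

Note that $r_n\to\rho$. By the definition of $r_n$ and by~(c),
\begin{equation}\label{eq:mean}
a(r_n)=n+O(1).
\end{equation}

\section{Proofs}

\subsection{A Substitute for $H$-admissibility}\label{sec:criterion}

The following lemma concerns an arbitrary series $F(z)=\exp\sum_{m\ge1}f_mz^m$ with $f_m\ge0$ and radius of convergence $\rho\in(0,\infty]$. Here $Z$ is defined by~\eqref{eq:rep} and has mean $a$ and variance $\sigma^2$. Further, $V=V_\lambda$ and $B=B_r=B_\lambda$ for $\lambda(m)=f_mr^m$. For our models this agrees with the earlier notation.

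\begin{lemma}\label{lem:criterion}
Suppose that, as $r\uparrow\rho$,
\begin{enumerate}
\item[(C1)] $\sigma\to\infty$, and $B(\eps\sigma)\sim\sigma^2$ for every $\eps>0$;
\item[(C2)] $V(\theta)\to\infty$ for every $\theta\notin2\pi\Z$;
\item[(C3)] $\sum_{0\le i\le\log_2\sigma}\exp\{-s4^{-i}B(2^i)\}=O(1)$ for every $s>0$.
\end{enumerate}
Then the following hold as $r\uparrow\rho$, for all fixed $s>0$ and $R\ge1$.
\begin{enumerate}
\item[(i)] $\int_{-\pi}^\pi e^{-sV(\theta)}d\theta=O(1/\sigma)$.
\item[(ii)] Eventually $V(\theta)\ge R^2/10$ for all $R/\sigma\le|\theta|\le\pi$.
\item[(iii)] Let $\chi_r$ be measurable functions vanishing outside $[-\pi,\pi]$ with $|\chi_r|=O(e^{-sV})$. If $t\mapsto\chi_r(t/\sigma)$ converges pointwise along a sequence $r\uparrow\rho$, then it converges in $L^1(\R)$.
\item[(iv)] $\sqrt{2\pi}\,\sigma\Pr[Z=m]=e^{-(m-a)^2/(2\sigma^2)}+o(1)$ uniformly in $m\in\Z$.
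\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<y\le\sigma(r)/R$ and choose $r'\le r$ with $\sigma(r')=Ry$. If $y$ exceeds a constant $y_R$, then (C1) gives
\begin{equation}\label{eq:monotone}
B_r(y)\ge B_{r'}(\sigma(r')/R)\ge\sigma(r')^2/2=R^2y^2/2.
\end{equation}
For $R=1$ this allows us to apply Lemma~\ref{lem:packing} with $\gamma=1/2$, a constant $i_0$ and $I=\lfloor\log_2\sigma\rfloor$. Together with (C3) we obtain~(i). By~\eqref{eq:VB} and~\eqref{eq:monotone}, (ii) holds for $R/\sigma\le|\theta|\le1/y_R$. For the remaining $\theta$ it follows from (C2) and Dini's theorem.

By (i) and (ii), the integral of $|\chi_r(t/\sigma)|$ over $|t|\ge R$ is eventually $O(e^{-sR^2/20})$, with a constant independent of $R$. On $|t|\le R$ we use bounded convergence. This gives~(iii).

For every $\eps>0$, Taylor's formula yields
\[
\Big|\sum_m\Big(e^{\iu tm/\sigma}-1-\frac{\iu tm}\sigma\Big)\lambda(m)+\frac{t^2}2\Big|\le\eps|t|^3+t^2\Big(1-\frac{B(\eps\sigma)}{\sigma^2}\Big).
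\]
Hence $\E e^{\iu t(Z-a)/\sigma}\to e^{-t^2/2}$. Now (iv) follows from (iii) by Fourier inversion.
\end{proof}

\begin{lemma}\label{lem:verify}
Every $w$-expansive and aperiodic model satisfies (C1)--(C3).
\end{lemma}

\begin{proof}
Condition (C1) follows from Lemma~\ref{lem:basic}(a),(b), and (C2) is aperiodicity. By the same lemma, $4^{-i}B(2^i)$ is
\[
\Omega(w(2^i))\ \text{ if }y_0\le2^i\le x,\qquad\Omega(\tau^24^{-i})\ \text{ if }x<2^i\le\tau,\qquad\Omega(\sigma^24^{-i})\ \text{ if }\tau<2^i\le\sigma.
\]
Since $w(2^i)/\ln i\to\infty$, each of these ranges contributes $O(1)$ to the sum in (C3).
\end{proof}

\subsection{Proof of the Main Results}\label{sec:proofmain}

\subsubsection{Proofs for Coefficient Extraction and Counting}

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
Suppose that the model is aperiodic and take $r=r_n$. For $p\in\N_0$ let $H_p(z)=\sum_jj^pC(z^j)$, and let $W_p$ have generating function $H_p(rz)/H_p(r)$. Then
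\[
\Pr[W_p>\eps\tau]=H_p(r)^{-1}\sum_{jk>\eps\tau}j^{p+1}\nu .
\]
In the partition case the sum is $o(x^{p+1})$ by Lemma~\ref{lem:basic}(b), while any fixed $k$ with $c_k>0$ gives $H_p(r)\ge c_k\sum_jj^pe^{-jk/x}=\Omega(x^{p+1})$. Otherwise the sum is $O(1)$ by Lemma~\ref{lem:basic}(b),(c), while $H_p(r)\ge C(r)\to\infty$. In both cases $W_p/\sigma\to0$ in probability.

Let $W$ be a sum of independent copies of $W_{p_1},\dots,W_{p_\ell}$, independent of $Z$. The quotient of the two sides of~\eqref{eq:factors} equals $\sqrt{2\pi}\,\sigma\Pr[Z+W=n]$. By Lemma~\ref{lem:criterion}(iv) and~\eqref{eq:mean} this is
\[
\E\,e^{-(n-W-a)^2/(2\sigma^2)}+o(1)=1+o(1).
\]
This proves~\eqref{eq:factors}, and~\eqref{eq:formula} is the case $\ell=0$.

Conversely, assume~\eqref{eq:formula}. Differentiating with respect to $\ln r$ we have $(\ln F)'=a$ and $a'=b$, and $b'=o(b^{3/2})$ by Lemma~\ref{lem:basic}(d). By~\eqref{eq:mean}, $a=n+O(1)$ on $[r_n,r_{n+1}]$, so $\int b\,d\ln r=O(1)$ over this interval. With $\Delta=\ln(r_{n+1}/r_n)$ it follows that
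\[
\Delta\to0,\qquad b(r_{n+1})\sim b(r_n),\qquad\ln F(r_{n+1})-\ln F(r_n)-n\Delta\to0.
\]
Thus the coefficients $F_n=[z^n]F(z)$ satisfy $F_{n+1}/F_n\to1/\rho$. Since $F(r)\to\infty$ as $r\uparrow\rho$, we get
\[
|1-re^{\iu\theta}/\rho|\cdot|F(re^{\iu\theta})|\le1+\sum_{n\ge1}|F_n-F_{n-1}/\rho|\,r^n=o(F(r)).
\]
For $\theta\notin2\pi\Z$ this shows that $e^{-V(\theta)}=|F(re^{\iu\theta})|/F(r)\to0$, which is aperiodicity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
(a) The bounds~\eqref{eq:upper}--\eqref{eq:cumul} hold with $w(x)=\max\{1,x^\alpha\}$ and $D=2$. If $(\theta,\psi)\notin(2\pi\Z)^2$, then the sum of any two consecutive values of $k\mapsto1-\cos(k\theta+\psi)$ is bounded below by a positive constant. Since $c_k\rho^k=\Omega(1/k)$, this gives~\eqref{eq:aper}.

(b) Take $w(x)=u(x)\ln^2(e+x)$, where $u\ge1$ is continuous and increases to infinity so slowly that $u(2x)\le2u(x)$ and~\eqref{eq:cumul} holds. For $y=x\sqrt{w(x)}$ we have $\ln A(y)\le\ln y=O(\ln x)=o(w^*(y))$.
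\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We start from a regular sequence and add, at widely separated scales, clusters whose size is comparable to $\sigma$.

\emph{The initial sequence.} In (a) take $c_k=\rho^{-k}w(k)/k$ outside the partition case. In the partition case take $c_1=c_2=1$ and $c_k=w(k+1)-w(k)$ for $k\ge3$. In (b) let $w(x)=\ln^2(e+x)$, and let $(c_k)$ be the indicator of a set that contains $1,2$ and has $A(x)\sim2M\ln^2x$. By~\eqref{eq:gauge} these models are $w$-expansive, and they are strongly aperiodic.

They also satisfy $\sigma=\Theta(\tau)$. Indeed, outside the partition case $\sigma^2=\sum_kkw(k)e^{-k/x}+O(1)=O(\tau^2)$. In the partition case $A(y)=O(w(y))$, and so
\[
\sigma^2=\sum_k\frac{c_kk^2}{4\sinh^2(k/2x)}=O\Big(x^2\sum_kc_ke^{-k/(2x)}\Big)=O(\tau^2).
\]
Increasing finitely many weights changes $\sigma^2$ by $O(x^2)=o(\tau^2)$. So it preserves all these properties, and for large $x$ the constants in $\sigma=\Theta(\tau)$ can be taken to be the same.

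\emph{One step.} Let $(c_k)$ be such a finite modification; in (b) it is $0/1$-valued. Fix a small $\delta\in(0,1)$ and let $x$ be large. We add to $c_k$ the weights $p_k$, which are zero except for
\begin{align*}
&p_L=\delta r^{-L},&&\text{where }L=\big\lfloor\eps x\sqrt{w(\eps x)}\big\rfloor,&&\text{in (a)},\\
&p_k=1-c_k\ \ (L\le k\le2L),&&\text{where }L=\lfloor x\ln(x/\delta)\rfloor,&&\text{in (b)}.
\end{align*}
In both cases $\sum_kp_kr^k\to\delta$ as $x\to\infty$, and $L=\Theta(\tau)$ with constants independent of $\delta$.

Let $r_n$ be the first saddle point of the new model with $r_n\ge r$, and let $R_n$ be the quotient of the two sides of~\eqref{eq:formula}. To the right of $r$, the function that defines the saddle points has derivative $\Omega(\tau^2)$ with respect to $\ln r$. So $\ln(r_n/r)=O(\tau^{-2})$. In particular $r_n=\rho e^{-(1+o(1))/x}$ and $\sum_kp_kr_n^k\to\delta$.

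At the parameter $r_n$ write $Z=Z_0+Z_1$, with independent summands coming from $(c_k)$ and $(p_k)$. Then $\sigma_0^2:=\Var Z_0=\Theta(\tau^2)$. Since $r_n^L\to0$, the pairs with $j\ge2$ contribute $o(\tau)$ to $\E Z_1$ and $o(\tau^2)$ to $\Var Z_1$. Hence $n=\E Z+o(\tau)$. Put $U=(Z_1-\E Z_1)/\sigma_0$. Lemma~\ref{lem:criterion}(iv), applied to $Z_0$, gives
\[
R_n=\sqrt{2\pi\Var Z}\,\Pr[Z=n]=\sqrt{1+\E U^2}\;\E e^{-U^2/2}+o(1).
\]
Up to an error $o(1)$ in $L^2$, the variable $U$ is a centered compound Poisson variable with rate $\delta+o(1)$. Its jump size $\zeta$ lies in a compact subset of $(0,\infty)$ that depends neither on $\delta$ nor on the finite modification. Distinguishing between zero, one and more jumps, we find
\[
R_n=1+\delta\,\E\big[e^{-\zeta^2/2}-1+\zeta^2/2\big]+O(\delta^2)+o(1).
\]
The expectation is bounded below by a positive constant. So there are $\delta,\eta>0$, independent of the finite modification, such that $R_n\ge1+2\eta$ for all large $x$.

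\emph{Iteration.} As $x\to\infty$, the polynomial $\sum_kp_kz^k$ tends to $0$ locally uniformly on $|z|<\rho$. For fixed $n$, the quotient $R_n$ is continuous under locally uniform convergence of $C$. Hence we can perform the step at scales $x_1<x_2<\cdots$, with resulting indices $n_1<n_2<\cdots$ and with $L_{i+1}>2L_i$, such that the $i$-th polynomial is bounded by $2^{-i}$ on $|z|\le\rho(1-1/i)$ and changes each of $R_{n_1},\dots,R_{n_{i-1}}$ by at most $2^{-i}\eta$. The limiting model has $R_{n_i}\ge1+\eta$ for all $i$. It inherits the lower bounds and strong aperiodicity from the initial sequence. This proves~(b).

In (a), the monotonicity of $w^*(y)/y$ gives $w^*(L)/L\ge1/(\eps x)$, so $p_L\rho^L\le e^{L/x}\le e^{\eps w^*(L)}$. Thus
\[
A(y)=O\big((w(y)+e^{\eps w^*(y)})\ln y\big),
\]
and $\ln A(y)\le2\eps w^*(y)$ for large $y$ by~\eqref{eq:gauge}. Since $\eps$ was arbitrary, (a) follows.
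\end{proof}

\subsubsection{Proofs for the Distribution of the Largest and Smallest Clusters}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
Take $r=r_n$ and fix $M>0$. Let $\nu'\le\nu$ be any measure of total mass $|\nu'|\le M$; it may depend on $n$. Split $(P_{j,k})$ into independent Poisson families $P'$ and $P''$ with means $\nu'$ and $\nu-\nu'$, and let $Z''$ be the contribution of $P''$ to $Z$. Then
\[
\E e^{\iu\theta Z''}=\E e^{\iu\theta Z}\cdot\exp\sum(1-e^{\iu\theta jk})\nu'.
\]
The last factor is bounded by $e^{2M}$. At $\theta=t/\sigma$ its exponent has modulus at most $M|t|\eps\tau/\sigma+o(1)$ for every $\eps>0$, by Lemma~\ref{lem:basic}(b), so it tends to $0$. Lemma~\ref{lem:criterion}(iii) and Fourier inversion give $\Pr[Z''=n]\sim\Pr[Z=n]$. Hence, uniformly in $\nu'$,
\[
\Pr[P'=0\mid Z=n]=e^{-|\nu'|}\,\frac{\Pr[Z''=n]}{\Pr[Z=n]}=e^{-|\nu'|}+o(1).
\]
If $\Lambda_n(\mathcal K)\le M$, the claim follows by taking for $\nu'$ the restriction of $\nu$ to $k\in\mathcal K$. Otherwise scale this restriction down to mass $M$. This shows that the probability in question is at most $e^{-M}+o(1)$, and also $e^{-\Lambda_n(\mathcal K)}\le e^{-M}$. Finally let $M\to\infty$.
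\end{proof}

\subsubsection{Proofs for the Cluster Distribution}

In this section we assume the hypotheses of Theorem~\ref{thm:clusters}. Put
\[
\beta=\Cov(K,Z)/\sigma^2,\qquad Y=K-\mu-\beta(Z-a),\qquad v=\Var Y=\sum_kd_k(1-\beta k)^2 .
\]
Then $\beta\to0$ by Lemma~\ref{lem:basic}(d), and for $r=r_n$ we have $\mu=\mu_n$ and $v=v_n$. As $Y$ and $Z$ are uncorrelated,
\begin{equation}\label{eq:Q}
Q(\theta,\psi):=\Var(\theta Z+\psi K)=\sum\xi^2\nu=\sigma^2(\theta+\beta\psi)^2+v\psi^2 .
\end{equation}
We first eliminate $\psi$ by considering differences of cluster sizes.

\begin{lemma}\label{lem:pairs}
Assume~\eqref{eq:block}. Then $Q(\theta,\psi)=\Omega(\tau^2\theta^2+w(x)\psi^2)$. Moreover, there is a finite measure $\lambda=\lambda_x$ on $\N$ such that $V(\theta,\psi)\ge V_\lambda(\theta)$ for all $\theta,\psi$, and $B_\lambda(t)=\Omega(\min\{t^2w(t),\tau^2\})$ uniformly for large $x$ and $t$.
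\end{lemma}

\begin{proof}
Consider the scales $y=x,x/D^3,x/D^6,\dots$ that exceed a large constant. The blocks $(y/D^3,y/D^2]$ and $(y/D,y]$ are all disjoint. By~\eqref{eq:block}, each has $\nu(1,\cdot)$-mass at least $\gamma w(y)$, for a constant $\gamma>0$. Draw $k_y$ from the first block and $k'_y$ from the second, with probabilities proportional to $\nu(1,\cdot)$. Then $y/D^2\le k_y'-k_y\le y$. Write $\xi_y=k_y\theta+\psi$ and $\xi_y'=k_y'\theta+\psi$.

We have $x|\theta|\le D^2(|\xi_x|+|\xi_x'|)$ and $|\psi|\le|\xi_x|+x|\theta|$. Since $Q\ge\gamma w(x)\E[\xi_x^2+(\xi_x')^2]$, the first claim follows. Further,
\[
V(\theta,\psi)\ge\sum_y\gamma w(y)\,\E[2-\cos\xi_y-\cos\xi'_y]\ge\sum_y\frac\gamma2w(y)\,\E\big[1-\cos((k_y'-k_y)\theta)\big].
\]
The right-hand side is $V_\lambda(\theta)$ for $\lambda(m)=\sum_y\frac\gamma2w(y)\Pr[k_y'-k_y=m]$. The largest scale $y\le t$ alone gives the bound on $B_\lambda(t)$.
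\end{proof}

\begin{lemma}\label{lem:joint}
The following hold as $x\to\infty$.
\begin{enumerate}
\item[(a)] In the Gaussian case $v/J^2\to\infty$. In the Gamma case $v\sim\Var K\sim x^2\sum_kc_k/k^2$.
\item[(b)] $((Z-a)/\sigma,Y/\sqrt v)$ converges in distribution to $(X_0,X)$, where $X_0$ is standard normal and independent of $X$.
\item[(c)] $\sum|j(1-\beta k)|^p\nu=O(v^{p/2})$ for every integer $p\ge2$.
\item[(d)] In the Gaussian case, for fixed $R\ge1$ we eventually have $V\ge Q/6$ whenever $|\theta|\le R/\tau$ and $|\psi|\le\min\{1,R/J\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside the partition case, $v=Q(-\beta,1)=\Omega(w(x))$ by Lemma~\ref{lem:pairs}. In the partition case $d_k=c_k/(4\sinh^2(k/2x))\le x^2c_k/k^2$, and $d_k/x^2\to c_k/k^2$ for fixed $k$. Since $\beta\to0$, Fatou's lemma gives $\liminf v/x^2\ge\sum_kc_k/k^2$. Also $v\le\Var K\le x^2\sum_kc_k/k^2$. This proves~(a).

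\emph{The Gaussian case.} Let $Q(\theta,\psi)=1$. By Lemma~\ref{lem:pairs}, \eqref{eq:Q} and~(a) we have, uniformly, $\theta=O(1/\tau)$ and $\psi=o(1/J)$. Fix $0<\eps\le1$ and call $(j,k)$ \emph{regular} if $j\le\max\{1,\eps J\}$ and $jk\le\eps\tau$. For pairs violating the first condition we use $|\xi|=o(jk/J)$. For pairs violating only the second we use $|\xi|=O(jk/x)$. By Lemma~\ref{lem:basic}(b),(c),
\begin{equation}\label{eq:irregular}
\sum_{(j,k)\text{ not regular}}|\xi|^p\nu=o(1),\qquad p\ge2.
\end{equation}
Regular pairs have $|\xi|\le O(\eps)+o(1)$. Since $\sum\xi^2\nu=1$ and $\eps$ is arbitrary, $\sum|\xi|^p\nu\to0$ for $p\ge3$, uniformly on $\{Q=1\}$. The choice $(\theta,\psi)=(-\beta,1)/\sqrt v$ gives~(c). The case $p=3$ shows that every standardized linear combination of $Z$ and $K$ is asymptotically standard normal, which is~(b). For~(d) take $\eps=1/R$. In the given range regular pairs have $|\xi|\le2$, so~\eqref{eq:irregular} and homogeneity yield $V\ge(1-o(1))Q/5$.

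\emph{The Gamma case.} By~(a), $\beta^2\sigma^2=\Var K-v=o(x^2)$. So in~(b) we may replace $Y$ by $K-\mu$. For fixed $k$ we have $\E e^{\iu uN_k/x}\to(1-\iu u/k)^{-c_k}$ and $\E N_k/x\to c_k/k$. Thus $(N_k-\E N_k)/x$ converges in distribution to $(\Gamma_k-c_k)/k$. Fix $k_0$. The terms $k>k_0$ of $(K-\mu)/x$ have total variance at most $\sum_{k>k_0}c_k/k^2$. The terms $k\le k_0$ of $(Z-a)/\sigma$ have variance $o(1)$, and the rest of $(Z-a)/\sigma$ is asymptotically standard normal and independent of $N_1,\dots,N_{k_0}$. Letting $k_0\to\infty$ proves~(b). Finally, (c) holds because, by Lemma~\ref{lem:basic}(c),(d),
\[
\sum j^p\nu\le x^{p-2}\Var K+O(x^p)=O(x^p)\qquad\text{and}\qquad\sum(\beta jk)^p\nu=O((\beta\sigma)^p)=O(x^p).\qedhere
\]
\end{proof}

The last lemma is the bivariate analogue of Lemma~\ref{lem:criterion}(i),(ii).

\begin{lemma}\label{lem:bivariate}
Let the model be strongly aperiodic.
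\begin{enumerate}
\item[(i)] $\int_{[-\pi,\pi]^2}e^{-sV}=O(1/(\sigma\sqrt v))$ for every $s>0$.
\item[(ii)] If $\omega=\omega(x)\in[-\pi,\pi]^2$ and $V(\omega)=O(1)$ along a sequence $x\to\infty$, then $Q(\omega)=O(1)$ along it.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We first show that, for $E=[-\pi/J,\pi/J]^2$ and every $s>0$,
\begin{equation}\label{eq:box}
\int_Ee^{-sV}=O\big(1/(\sigma\sqrt v)\big).
\end{equation}
In the Gamma case $V(0,\psi)\le\psi^2\Var K/2=O(1)$ on $E$. So $V(\theta,\psi)\ge V(\theta)/2-O(1)$ by~\eqref{eq:triangle}, and~\eqref{eq:box} follows from Lemma~\ref{lem:criterion}(i).

In the Gaussian case, the bound~\eqref{eq:box} holds for $E_0=[-1/\tau,1/\tau]\times[-1/J,1/J]$ in place of $E$, by Lemma~\ref{lem:joint}(d) and~\eqref{eq:Q}. Apply Lemma~\ref{lem:packing} to the measure $\lambda$ of Lemma~\ref{lem:pairs}, with a constant $i_0$ and $I=\lceil\log_2\tau\rceil$. Here $m_i=\Omega(\min\{w(2^i),\tau^24^{-i}\})$, so $\sum_{T\in\mathcal T}\max_Te^{-sV_\lambda/2}=O(1)$. Cover $E$ by the rectangles $T\times T'$, where $T\in\mathcal T$ and $T'$ is one of seven intervals of length $1/J$. Their difference sets lie in $E_0$, so~\eqref{eq:translate} gives~\eqref{eq:box}.

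Outside the partition case this proves~(i). In the partition case we use the small clusters. Write $|\omega|=\max\{|\theta|,|\psi|\}$. Given $M$, choose $k_0$ with $\sum_{k\le k_0}\min\{c_k,1\}\ge M+1$, which is possible as $\sum_kc_k=\infty$. Let $|\omega|\le1/k_0$ and $\xi_k=k\theta+\psi$, so that $|\xi_k|\le2$ for $k\le k_0$. For distinct $k,k'\le k_0$ we have $|\omega|\le3k_0\max\{|\xi_k|,|\xi_{k'}|\}$. So all $k\le k_0$ but at most one satisfy $|\xi_k|\ge|\omega|/(3k_0)$. The contribution of $k$ to $V(\omega)$ is
\[
\frac{c_k}2\ln\Big(1+\frac{\sin^2(\xi_k/2)}{\sinh^2(k/2x)}\Big),
\]
and therefore
\begin{equation}\label{eq:small}
V(\omega)\ge M\ln(1+x|\omega|)-O(1)\qquad\text{for }|\omega|\le1/k_0.
\end{equation}
Take $M=48/s$. Covering $[-\pi,\pi]^2$ by $O(1)$ squares of side $1/k_0$, we see from~\eqref{eq:translate} that it suffices to bound the integral of $e^{-sV/8}$ over $\{|\omega|\le1/k_0\}$. Divide this set into equal squares $T$ with side between $1/(2x)$ and $1/x$. By~\eqref{eq:small},
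\[
\sum_T\max_Te^{-sV/16}=O\Big(\sum_{l\in\Z^2}(1+|l|)^{-3}\Big)=O(1).
\]
Since $T-T\subseteq E$, the claim follows from~\eqref{eq:translate} and~\eqref{eq:box}.

(ii) Strong aperiodicity and Dini's theorem give $\omega=(\theta,\psi)\to0$. Using~\eqref{eq:small} in the partition case, we get $\psi=O(1/J)$. In the Gaussian case, Lemma~\ref{lem:pairs} and~\eqref{eq:VB} yield $V(\omega)=\Omega(\min\{w(1/|\theta|),\tau^2\theta^2\})$ for $\theta\ne0$. Hence $\theta=O(1/\tau)$, and Lemma~\ref{lem:joint}(d) applies. In the Gamma case $V(\theta)\le2V(\omega)+2V(0,\psi)=O(1)$, so $\theta=O(1/\sigma)$ by Lemma~\ref{lem:criterion}(ii). Thus $Q(\omega)\le2\sigma^2\theta^2+2\psi^2\Var K=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
Take $r=r_n$. On the event $Z=n$ we have $Y=K-\mu_n+O(1)$ by~\eqref{eq:mean}. Also $v\to\infty$ and $\Pr[Z=n]\sim1/(\sqrt{2\pi}\,\sigma)$.

\emph{Convergence in distribution.} Fix $u\in\R$, and put $\psi=u/\sqrt v$ and $\chi(\theta)=\E e^{\iu\theta(Z-n)+\iu\psi Y}$. We have $V(\beta\psi,-\psi)\le Q(\beta\psi,-\psi)/2=u^2/2$. So~\eqref{eq:triangle} gives
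\[
|\chi(\theta)|=e^{-V(\theta-\beta\psi,\psi)}\le e^{u^2/2}e^{-V(\theta)/2}.
\]
By Lemma~\ref{lem:joint}(b), $\chi(t/\sigma)\to e^{-t^2/2}\E e^{\iu uX}$. Now Lemma~\ref{lem:criterion}(iii) yields
\[
\E\big[e^{\iu uY/\sqrt v}\bigm|Z=n\big]=\frac1{2\pi\Pr[Z=n]}\int_{-\pi}^\pi\chi(\theta)\,d\theta\to\E e^{\iu uX}.
\]

\emph{Moments.} With $\eta=j(1-\beta k)$ we have
\[
\E e^{\iu\theta Z+\iu\psi Y}=\exp\sum\big(e^{\iu\theta jk+\iu\psi\eta}-1-\iu\psi\eta\big)\nu .
\]
At $\psi=0$, the first $\psi$-derivative of the exponent has modulus $|\sum\eta(e^{\iu\theta jk}-1)\nu|\le\sqrt{2vV(\theta)}$, by the Cauchy--Schwarz inequality. The derivative of order $q\ge2$ is $O(v^{q/2})$ by Lemma~\ref{lem:joint}(c). By the chain rule, for $p\in\N$,
\[
\big|\E[Y^pe^{\iu\theta Z}]\big|=O\big(v^{p/2}(1+V(\theta))^{p/2}e^{-V(\theta)}\big)=O\big(v^{p/2}e^{-V(\theta)/2}\big).
\]
Fourier inversion and Lemma~\ref{lem:criterion}(i) give $\E[Y^p\mid Z=n]=O(v^{p/2})$. As this holds for every even $p$, all powers of $Y/\sqrt v$ are uniformly integrable given $Z=n$, and all moments converge. Since $\E X=0$ and $\E X^2=1$, we get $\Var\kappa(\Fn)\sim v_n$.

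\emph{The local limit theorem.} Substitute $t=\sigma(\theta+\beta\psi)$ and $u=\sqrt v\,\psi$, so that $Q=t^2+u^2$. Let $\Phi_n(t,u)$ be the characteristic function of $((Z-a)/\sigma,Y/\sqrt v)$ on the image of $[-\pi,\pi]^2$, and zero elsewhere. Then
\[
\sigma\sqrt v\,\Pr[Z=n,K=N]=\frac1{4\pi^2}\int_{\R^2}\Phi_n(t,u)\exp\Big\{-\iu t\frac{n-a}\sigma-\iu u\frac{N-\mu-\beta(n-a)}{\sqrt v}\Big\}\,dt\,du .
\]
By Lemma~\ref{lem:joint}(b), $\Phi_n(t,u)\to e^{-t^2/2}\E e^{\iu uX}$ pointwise and boundedly. By Lemma~\ref{lem:bivariate}(i),
\[
\int_{t^2+u^2\ge R}|\Phi_n|=O\Big(\sup\big\{e^{-V(\omega)/2}:\omega\in[-\pi,\pi]^2,\ Q(\omega)\ge R\big\}\Big).
\]
By Lemma~\ref{lem:bivariate}(ii) this tends to $0$ when first $n\to\infty$ and then $R\to\infty$. So $\Phi_n$ converges in $L^1(\R^2)$. In particular $\E e^{\iu uX}$ is integrable, and $X$ has a bounded, uniformly continuous density $g$. Since $n-a=O(1)$, we conclude that
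\[
\sigma\sqrt v\,\Pr[Z=n,K=N]=\frac1{\sqrt{2\pi}}\,g\Big(\frac{N-\mu}{\sqrt v}\Big)+o(1)
\]
uniformly in $N$. Dividing by $\sigma\Pr[Z=n]$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expansive}]
Since $h(k)=k^{o(1)}$, Corollary~\ref{cor:cases}(a) applies with $\alpha/2$ in place of $\alpha$, and hence so does Theorem~\ref{thm:clusters}. Outside the partition case, Lemma~\ref{lem:basic}(c) gives $\mu=C(r)+O(1)$ and $\sum_kk^pd_k=\sum_kk^pc_kr^k+O(1)$ for $p=0,1,2$. Karamata's theorem~\cite[Thm.~1.7.1]{BGT} gives $\sum_kh(k)k^{\alpha+p-1}e^{-k/x}\sim\Gamma(\alpha+p)h(x)x^{\alpha+p}$. Therefore
\[
\frac{v}{C(r)}\to1-\frac{\Gamma(\alpha+1)^2}{\Gamma(\alpha)\Gamma(\alpha+2)}=\frac1{\alpha+1}.
\]
In the partition case $c_k/k^2=h(k)k^{\alpha-3}$.
\end{proof}

\end{document}
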